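\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\allowdisplaybreaks

\title[A short proof for an inverse parabolic problem]
{A short proof of uniqueness for an inverse parabolic problem
with initial data and one measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Imanuvilov and Yamamoto proved that one measurement on an arbitrary
subboundary determines the zeroth-order coefficient of a parabolic
equation in the region joined to that subboundary through points where
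the initial value is nonzero, if the Fourier coefficients of the initial
value decay fast enough. We give a shorter proof. One interior Carleman
estimate, in the spatial variables only, is applied to each eigenmode,
and the resulting inequalities are added. The proof also lowers the
exponent in the decay condition from $2/3$ to $1/2$.

\noindent
{\bf Key words.} inverse coefficient problem, parabolic equation,
single measurement, eigenfunction expansion, Carleman estimate

\noindent
{\bf AMS subject classifications.} 35R30, 35K20
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Om\subset\R^n$ is a bounded domain whose boundary is of
class $C^2$, and $\nu$ is its exterior unit normal. The coefficients
$a_{ij}=a_{ji}\in C^2(\ol\Om)$ and $c_1,c_2\in C(\ol\Om)$ are
real-valued, and the matrix $(a_{ij})$ is positive definite on $\ol\Om$.
We write
\[
Aw=-\sum_{i,j=1}^n\pa_i(a_{ij}\pa_jw),\qquad
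\pa_{\nu_A}w=\sum_{i,j=1}^na_{ij}\nu_i\pa_jw,
\]
and $A_1=A-c_1$, $A_2=A-c_2$. On their common domain
\[
\mathcal D=\{w\in H^2(\Om);\ \pa_{\nu_A}w=0\text{ on }\pa\Om\},
\]
the operators $A_1,A_2$ are self-adjoint in $L^2(\Om)$ and have compact
resolvents. Let $Q=\Om\times(0,T)$ and
$H^{2,1}(Q)=L^2(0,T;H^2(\Om))\cap H^1(0,T;L^2(\Om))$.

\medskip\noindent
{\bf Inverse problem.}
{\it Fix a non-empty relatively open set $\gamma\subset\pa\Om$ and an
initial value $a$. Suppose that $u,v$ solve
\begin{equation}\label{eq:ibvp}
\left\{
\begin{array}{ll}
\pa_tu+A_1u=0,\quad \pa_tv+A_2v=0 &\text{in }Q,\\
\pa_{\nu_A}u=\pa_{\nu_A}v=0 &\text{on }\pa\Om\times(0,T),\\
u(\cdot,0)=v(\cdot,0)=a &\text{in }\Om.
\end{array}\right.
\end{equation}
If $u$ and $v$ agree on $\gamma\times(0,T)$, must $c_1$ and $c_2$ agree?}
\medskip

When the spatial data are prescribed at a time inside $(0,T)$, the method
of Bukhgeim and Klibanov \cite{BK} gives uniqueness, and Imanuvilov and
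Yamamoto \cite{IY98} obtained Lipschitz stability. Data at $t=0$ are
harder to use. For one space dimension, see Suzuki and Murayama
\cite{SM}. In higher dimensions, Klibanov \cite{Kl} and Imanuvilov and
Yamamoto \cite{IYa} pass to a hyperbolic equation, and therefore need
geometric conditions on the observation set. The work closest to ours is
Imanuvilov and Yamamoto \cite{IY}, where $\gamma$ is arbitrary and the
Fourier coefficients of $a$ are instead required to decay. Our purpose is
to give a simpler proof of its main theorem.

Multiplying $u$ and $v$ by $e^{-Mt}$ adds $M$ to both operators, so we
may and do assume, as in \cite{IY}, that both spectra lie in
$(1,\infty)$. Denote by $\la_1<\la_2<\cdots$ and $\mu_1<\mu_2<\cdots$ the
distinct eigenvalues of $A_1$ and $A_2$, and by $P_k$ and $Q_k$ the
corresponding orthogonal eigenprojections. For $a\in C(\ol\Om)$ put
\[
\Gamma=\{x\in\gamma;\ a(x)\ne0\},\qquad
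\Om_0=\{x\in\Om;\ a(x)\neq0\}.
\]
Let $\omega$ consist of the end points $\ell(1)$ of all smooth curves
$\ell:[0,1]\to\ol\Om$ with $\ell(0)\in\Gamma$ and
$\ell((0,1])\subset\Om_0$.

\begin{theorem}\label{thm}
Let $a\in C(\ol\Om)$ and $\Gamma\ne\emptyset$, and let
$u,v\in H^{2,1}(Q)$ solve \eqref{eq:ibvp}. Suppose that, for some
$\sigma>0$,
\begin{equation}\label{eq:decay}
\sup_{k\in\N}e^{\sigma\sqrt{\la_k}}\|P_ka\|_{L^2(\Om)}<\infty
\quad\text{or}\quad
\sup_{k\in\N}e^{\sigma\sqrt{\mu_k}}\|Q_ka\|_{L^2(\Om)}<\infty.
\end{equation}
If $u=v$ on $\gamma\times(0,T)$, then $c_1=c_2$ on $\ol\omega$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1]{IY}}]
The same conclusion holds if \eqref{eq:decay} is replaced by
\[
\sum_{k=1}^\infty e^{\theta(\la_k)}\|P_ka\|^2_{L^2(\Om)}<\infty
\quad\text{or}\quad
\sum_{k=1}^\infty e^{\theta(\mu_k)}\|Q_ka\|^2_{L^2(\Om)}<\infty,
\]
where $\theta\in C[1,\infty)$ and $\theta(\eta)/\eta^{2/3}\to+\infty$ as
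$\eta\to\infty$.
\end{corollary}

Indeed, $\theta(\eta)\ge2\sqrt\eta$ for large $\eta$, so that
\eqref{eq:decay} holds with $\sigma=1$. The further hypotheses of
\cite{IY}, that $\gamma$ is connected and that
$\pa_tu,\pa_tv\in H^{2,1}(Q)$, are not used here.

\medskip\noindent
{\bf Remark.}
The proof in \cite{IY} matches the eigenvalues of $A_1$ and $A_2$ by
unique continuation. It transfers the decay of $P_ka$ to $Q_ka$ by a
global Carleman estimate with Neumann boundary condition. It then builds
solutions of two elliptic equations in $n+1$ variables, and applies the
Bukhgeim--Klibanov method to them with a second Carleman estimate.

We omit the matching, the transfer and the extra variable. The function
$(c_1-c_2)a$ is itself a series in the differences of the eigenmodes, see
\eqref{eq:sum}. We estimate the difference belonging to the eigenvalue
$\la$ with the Carleman parameter $s+\sqrt\la$, and add. The shift by
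$\sqrt\la$ makes the cut-off errors summable with no decay assumption on
the modes of the second operator.

Two ideas are taken from \cite{IY}: reading off the boundary values of
the modes from a Dirichlet series, and letting the Carleman parameter
depend on the eigenvalue (there it is a multiple of $\la_k^{2/3}$, and
serves for the transfer). The final absorption of the unknown coefficient
is the principle of \cite{BK}. Propagating zeros by means of a touching
ball is the usual device of unique continuation; see \cite{H}.

\medskip
Section 2 states the Carleman estimate and recalls two standard spectral
bounds. Theorem \ref{thm} is proved in Section 3, and the Carleman
estimate in Section 4.

\section{Key Carleman estimate}

The following lemma is of classical type and we do not claim it as new.
The weight is convexified as in H\"ormander \cite{H}, and estimates for
$s$ of size at least $\sqrt\la$ go back to Donnelly and Fefferman
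\cite{DF}. Section 4 contains a complete proof.

\begin{lemma}\label{lem}
Let $U\subset\R^n$ be open. Let $(a_{ij})$ be real, symmetric, positive
definite and of class $C^1$ in $U$, and let $c_2\in L^\infty(U)$ be real.
Given $x_0\in U$ and $z\in\R^n\setminus\{x_0\}$, put
\[
d(x)=|x_0-z|^2-|x-z|^2,\qquad \va=\frac{e^{\beta d}-1}{\beta}.
\]
One can choose $\beta>0$, $s_0\ge1$ and an open ball $B$ centered at
$x_0$, with $\ol B\subset U$, so that
\begin{equation}\label{eq:carleman}
s^{3/2}\|e^{s\va}w\|_{L^2(B)}\le\|e^{s\va}(A_2-\la)w\|_{L^2(B)}
\end{equation}
whenever $s\ge s_0$, $0\le\la\le s^2$ and $w\in H^2_0(B)$.
\end{lemma}

Adding a constant to $\va$ does not affect \eqref{eq:carleman}.

We also use two textbook facts about the Neumann problem (e.g.,
\cite{D}, \cite[Chapter 6]{O}). They are Weyl's bound
$\la_k,\mu_k\ge C^{-1}k^{2/n}$, and the smoothing estimate
$\|e^{-tA_1}\|_{L^2(\Om)\to L^\infty(\Om)}\le Ct^{-n/4}$ for $0<t\le1$.
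Let
\[
\Lambda=\{\la_k\}_{k\in\N}\cup\{\mu_k\}_{k\in\N}.
\]
The first fact gives
\begin{equation}\label{eq:weyl}
\sum_{\la\in\Lambda}\la^re^{-\varepsilon\sqrt\la}<\infty
\qquad\text{for all }r,\varepsilon>0.
\end{equation}
The second, with $t=1/\la$, gives
\begin{equation}\label{eq:sup}
\|g\|_{L^\infty(\Om)}\le C\la^{n/4}\|g\|_{L^2(\Om)}
\qquad\text{if }g\in\mathcal D,\ A_1g=\la g,\ \la\in\Lambda.
\end{equation}

\section{Proof of Theorem \ref{thm}}

By symmetry we may assume the first alternative in \eqref{eq:decay}.
Constants $C$ never depend on $\la$ or $s$. The argument has three steps.

\medskip\noindent
{\bf First Step: the differences of the modes.}

For $\la\in\Lambda$, let $p_\la$ and $q_\la$ be the orthogonal
projections of $a$ onto $\ker(A_1-\la)$ and $\ker(A_2-\la)$. One of these
kernels may be trivial. Put
\[
w_\la=p_\la-q_\la\in\mathcal D,\qquad f=c_1-c_2.
\]
Since $A_2=A_1+f$, we have
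\begin{equation}\label{eq:mode}
(A_2-\la)w_\la=fp_\la.
\end{equation}
By \eqref{eq:decay} and \eqref{eq:weyl}, $a$ lies in the domain
$\mathcal D$ of $A_1$, which is also the domain of $A_2$. Hence, with
convergence in $L^2(\Om)$,
\begin{equation}\label{eq:sum}
\sum_{\la\in\Lambda}\la w_\la=A_1a-A_2a=-fa.
\end{equation}
Moreover,
\begin{equation}\label{eq:bounds}
\|p_\la\|_{L^\infty(\Om)}\le C\la^{n/4}e^{-\sigma\sqrt\la},\qquad
\|w_\la\|_{H^1(\Om)}\le C\la^{1/2}.
\end{equation}
The first bound comes from \eqref{eq:decay} and \eqref{eq:sup}. The
second comes from ellipticity, because $(A_1p_\la,p_\la)$ and
$(A_2q_\la,q_\la)$ are at most $\la\|a\|^2_{L^2(\Om)}$.

Now we use the measurement. We have
\[
u(\cdot,t)-v(\cdot,t)=\sum_{\la\in\Lambda}e^{-\la t}w_\la .
\]
By \eqref{eq:weyl} and \eqref{eq:bounds}, this series converges
absolutely in $H^1(\Om)$, locally uniformly for
$\operatorname{Re}t>0$. Its trace on $\gamma$ is therefore analytic in
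$t$. The trace vanishes for $0<t<T$, and so for all $t>0$. If there were
a smallest $\la\in\Lambda$ with $w_\la|_\gamma\neq0$, then multiplying by
$e^{\la t}$ and letting $t\to\infty$ would give a contradiction. Thus
every $w_\la$ vanishes on $\gamma$. Since also $\pa_{\nu_A}w_\la=0$ and
the conormal is transversal to $\pa\Om$, we obtain
\begin{equation}\label{eq:cauchy}
w_\la=0,\quad\nabla w_\la=0\quad\text{on }\gamma,\qquad\la\in\Lambda.
\end{equation}

\medskip\noindent
{\bf Second Step: reduction to a neighborhood of one point.}

Fix $y\in\omega$, joined to $x_*\in\Gamma$ by a curve as in the
definition of $\omega$. Take an open ball $B_*$ centered at $x_*$ so
small that $B_*\cap\pa\Om\subset\gamma$, that $a\ne0$ on
$B_*\cap\ol\Om$, and that $(a_{ij})$ has a symmetric positive definite
$C^1$ extension to $\Om\cup B_*$. Let $U$ be the connected component of
the open set $\Om_0\cup B_*$ that contains $B_*$. Then $y\in U$.

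Extend $w_\la,p_\la,f,c_2$ by zero outside $\Om$. By \eqref{eq:cauchy} we
have $w_\la\in H^2(U)$, and \eqref{eq:mode} holds a.e.\ in $U$. The
continuous function $a$ has no zero in $U\cap\ol\Om$. So \eqref{eq:sum}
gives, for each compact set $K\subset U$,
\begin{equation}\label{eq:f}
|f|\le C_K\Bigl|\sum_{\la\in\Lambda}\la w_\la\Bigr|
\quad\text{a.e. in }K.
\end{equation}

Let $V$ be the largest open subset of $U$ in which all the $w_\la$ vanish
a.e., and let $S=U\setminus V$. The set $V$ contains
$B_*\setminus\ol\Om\ne\emptyset$, and $f=0$ a.e.\ in $V$ by \eqref{eq:f}.
It is enough to show that $S=\emptyset$. Indeed, continuity then gives
$c_1(y)=c_2(y)$ for the arbitrary point $y\in\omega$, and hence $c_1=c_2$
on $\ol\omega$.

Suppose that $S\ne\emptyset$. As $U$ is connected, some $x_1\in S$ is a
limit of points of $V$. Choose $z_1\in V$ so close to $x_1$ that the
closed ball with center $z_1$ and radius $|x_1-z_1|$ lies in $U$. This
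ball contains a point $x_0$ of $S$ nearest to $z_1$. With
$z=(x_0+z_1)/2$, the closed ball with center $z$ and radius $|x_0-z|$
meets $S$ only at $x_0$. For these $x_0$ and $z$, take $\va$, $s_0$ and
$B$ from Lemma \ref{lem}. Then
\[
\va(x_0)=0,\qquad\va<0\quad\text{on }S\setminus\{x_0\}.
\]
Let $B'$ be a smaller open ball centered at $x_0$, and let
$\chi\in C_0^\infty(B)$ satisfy $0\le\chi\le1$ and $\chi=1$ in $B'$.
Since $S\cap(\ol B\setminus B')$ is compact, we can fix
$0<\delta\le\sigma/2$ such that $\va\le-2\delta$ on this set. Thus
$\psi=\va+\delta$ satisfies
\begin{equation}\label{eq:psi}
\psi\le\delta\quad\text{on }S,\qquad
\psi\le-\delta\quad\text{on }S\cap(B\setminus B').
\end{equation}
The set
\[
G=\{x\in B';\ \psi(x)>0\}
\]
is an open neighborhood of $x_0$. We shall prove that all the $w_\la$
vanish in $G$, which contradicts $x_0\in S$.

\medskip\noindent
{\bf Third Step: summation of the Carleman estimates.}

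Write $\|g\|_s=\|e^{s\psi}g\|_{L^2(G)}$. Because $\psi>0$ in $G$, this
norm is non-decreasing in $s$. By \eqref{eq:mode},
\[
(A_2-\la)(\chi w_\la)=\chi fp_\la+R_\la,\qquad
R_\la=(A\chi)w_\la-2\sum_{i,j=1}^na_{ij}(\pa_i\chi)\pa_jw_\la .
\]
For $s\ge s_0$, apply Lemma \ref{lem} to $\chi w_\la$, with the weight
$\psi$ and the parameter
\[
\tau=s+\sqrt\la .
\]
This is allowed, since $\tau\ge s_0$ and $\la\le\tau^2$. As $\chi=1$ in
$G$, we get
\begin{equation}\label{eq:apply}
s^{3/2}\|w_\la\|_s\le\tau^{3/2}\|w_\la\|_\tau
\le\|e^{\tau\psi}fp_\la\|_{L^2(B)}+\|e^{\tau\psi}R_\la\|_{L^2(B)}.
\end{equation}
The function $f$ vanishes a.e.\ outside $S$. We have $\psi\le\delta$ on
$S$, and $\psi\le0$ on $S\cap(B\setminus G)$. Therefore
\[
\|e^{\tau\psi}fp_\la\|_{L^2(B)}
\le e^{\delta\sqrt\la}\|p_\la\|_{L^\infty(\Om)}
\bigl(\|f\|_s+\|f\|_{L^2(B)}\bigr).
\]
The function $R_\la$ vanishes a.e.\ outside $S\cap(B\setminus B')$, so
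\eqref{eq:psi} gives
\[
\|e^{\tau\psi}R_\la\|_{L^2(B)}
\le Ce^{-\delta\sqrt\la}\|w_\la\|_{H^1(\Om)}.
\]
Insert these two bounds in \eqref{eq:apply}, and use \eqref{eq:bounds}
and $\sigma\ge2\delta$. The result is
\begin{equation}\label{eq:key}
\|w_\la\|_s\le Cs^{-3/2}\la^ne^{-\delta\sqrt\la}\bigl(\|f\|_s+1\bigr),
\qquad s\ge s_0,\quad\la\in\Lambda.
\end{equation}
Now \eqref{eq:f} with $K=\ol B$, followed by \eqref{eq:key} and
\eqref{eq:weyl}, yields
\[
\|f\|_s\le C\sum_{\la\in\Lambda}\la\|w_\la\|_s
\le Cs^{-3/2}\bigl(\|f\|_s+1\bigr).
\]
Hence $\|f\|_s\le1$ for all large $s$. Returning to \eqref{eq:key}, we
find for each $\la\in\Lambda$ that
\[
\|w_\la\|_{L^2(G)}\le\|w_\la\|_s\longrightarrow0
\quad\text{as }s\to\infty.
\]
So $x_0\in G\subset V$, the desired contradiction. This proves
Theorem \ref{thm}. $\blacksquare$

\section{Appendix: Proof of Lemma \ref{lem}}

By density, and because the coefficients are real, it suffices to treat
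real $w\in C_0^\infty(B)$. Repeated indices are summed, and norms and
inner products are those of $L^2(B)$. Put
\[
X_i=a_{ij}\pa_j\va,\qquad b=X\cdot\nabla\va,\qquad
h=m+(\dv X)(x_0),\qquad\rho=h-\dv X,
\]
where $m>0$ will be chosen below. Thus $h$ is a constant, $\rho$ is
continuous, and $\rho(x_0)=m$. (The use of a free zeroth-order term such
as $h$ is familiar from \cite{FI}.) For $W=e^{s\va}w$, direct
differentiation gives
\begin{equation}\label{eq:split}
-e^{s\va}(A_2-\la)w=L_1W+sL_2W+(s\rho+c_2)W,
\end{equation}
where
\[
L_1W=-AW+(s^2b+\la)W,\qquad L_2W=-2X\cdot\nabla W-hW.
\]
Integration by parts shows that
\begin{align*}
(-AW,L_2W)
&=\int_Ba_{ij}(\pa_jW)\,\pa_i(2X_k\pa_kW+hW)\,dx
=\int_BE(x,\nabla W)\,dx,\\
((s^2b+\la)W,L_2W)
&=\int_B\bigl\{s^2(X\cdot\nabla b-\rho b)-\la\rho\bigr\}W^2\,dx,
\end{align*}
with the quadratic form
\[
E(x,\xi)=(\rho a_{ij}-X\cdot\nabla a_{ij})\xi_i\xi_j
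+2a_{ij}(\pa_iX_k)\xi_j\xi_k .
\]
In the first line we used
$2a_{ij}(\pa_jW)\pa_i\pa_kW=a_{ij}\pa_k(\pa_iW\,\pa_jW)$.

We now choose $m$ and $\beta$ by looking only at the point $x_0$. Let
$Y_i=a_{ij}\pa_jd$ and $b_0=Y\cdot\nabla d$, so that $X=e^{\beta d}Y$ and
$b=e^{2\beta d}b_0$. We have $d(x_0)=0$, and $b_0(x_0)>0$ because
$\nabla d(x_0)\ne0$. Consequently, at $x_0$,
\begin{align*}
E(x_0,\xi)&=m\,a_{ij}\xi_i\xi_j+2\beta(Y\cdot\xi)^2
+\bigl\{2a_{ij}(\pa_iY_k)\xi_j\xi_k-(Y\cdot\nabla a_{ij})\xi_i\xi_j\bigr\},\\
X\cdot\nabla b-\rho(b+1)&=2\beta b_0^2+Y\cdot\nabla b_0-m(b_0+1).
\end{align*}
The form in braces depends on neither $m$ nor $\beta$. First fix $m$ so
large that $E(x_0,\cdot)$ is positive definite for every $\beta>0$. Then
fix $\beta$ so large that the second expression exceeds $1$. By
continuity, there is a ball $B$ centered at $x_0$, with
$\ol B\subset U$, in which
\[
E\ge0,\qquad\rho\ge0,\qquad X\cdot\nabla b-\rho(b+1)\ge1.
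\]
For $\la\le s^2$ it follows that $(L_1W,L_2W)\ge s^2\|W\|^2$, and so
\[
\|L_1W+sL_2W\|^2\ge2s(L_1W,L_2W)\ge2s^3\|W\|^2.
\]
Since $\rho$ and $c_2$ are bounded in $B$, \eqref{eq:split} gives
\[
\|e^{s\va}(A_2-\la)w\|\ge\bigl(\sqrt2\,s^{3/2}-Cs\bigr)\|W\|
\ge s^{3/2}\|W\|
\]
for all $s\ge s_0$, with $s_0\ge1$ independent of $\la$ and $w$. This is
\eqref{eq:carleman}. $\blacksquare$

\end{document}
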